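\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Hs}{\mathbb{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dv}{\operatorname{div}_y}
\newcommand{\HReg}{{\bf HReg}}
\newcommand{\HErg}{{\bf HErg}}
\numberwithin{equation}{section}

\begin{document}

\title[Exact minimax rate for damping Hamiltonian systems]{The exact minimax rate for the stationary density of stochastic damping Hamiltonian systems in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A stochastic damping Hamiltonian system in $\R^d\times\R^d$ is observed continuously on $[0,T]$. Its stationary density has H\"older regularity $k_1$ in the position and $k_2$ in the velocity. We determine, up to constant factors, the minimax quadratic risk for estimating this density at a point, for every $d\ge1$, every point and all $k_1,k_2>0$. For $d=1$ this removes the logarithmic gap in the results of Delattre, Gloter and Yoshida, and shows that the rate changes where their lower bound stops. For $d\ge2$ and $k_2>3k_1$ the optimal rate is faster, by a power of $T$, than the one given by the known variance bounds. It is attained by a kernel that is not of product form.
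\end{abstract}

\maketitle

\section{Introduction}

A stochastic damping Hamiltonian system describes the position $X$ and the velocity $Y$ of a particle subject to a potential, to friction and to noise. The noise acts only on the velocity, so the diffusion $Z=(X,Y)$ is hypoelliptic. We ask how well its stationary density $\pi$ can be estimated at a point $z_0=(x_0,y_0)\in\R^{2d}$ from the path $(Z_t)_{t\in[0,T]}$.

For non-degenerate diffusions the question is settled. The rate is parametric in dimension one \cite{Kut}. In higher dimension, upper bounds are due to Dalalyan and Rei\ss{} \cite{DR} and Strauch \cite{Str}, and Amorino and Gloter \cite{AG} found the minimax rates, logarithmic factors included.

For Hamiltonian systems, discrete observations are treated in \cite{CLP,CPS}. Continuous observations were first studied by Delattre, Gloter and Yoshida \cite{DGY}, for $d=1$. If $\pi$ has regularity $k_1$ in $x$ and $k_2$ in $y$, their kernel estimator has quadratic risk of order at most $T^{-2/(2+m_0)}$, where
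\[
m_0=\min\Big(\frac1{2k_1},\frac1{k_2}\Big)\ \text{ if }y_0\ne0,\qquad
m_0=\min\Big(\frac2{3k_1},\frac2{k_2}\Big)\ \text{ if }y_0=0,
\]
except that $T$ is replaced by $T/\log T$ when $y_0=0$ and $k_2>3k_1$. They prove the lower bound $T^{-2/(2+m_0)}$, for a suitable potential, when $m_0<1$. Their upper bound is not uniform over the class used for the lower bound, and they leave uniformity open. Dexheimer and Strauch \cite{DS} extended the variance bounds to every $d$, keeping the logarithm, and deduced upper bounds for the sup-norm risk. We know of no lower bound for $d\ge2$.

We find the exact order of the pointwise minimax risk in all cases (Theorems \ref{T:unif} and \ref{T:lower}). For $d=1$ it is
\[
T^{-2/(2+\min(m_0,1))}.
\]
So the logarithm can be removed, and for $m_0>1$ the rate of \cite{DGY} is not optimal. For $d\ge2$ there is a new regime, $k_2>3k_1$, in which the rate is polynomially faster than the one obtained from the variance bounds of \cite{DS}. Logarithmic factors occur only for $d=2$, where we determine their exact powers. In the new regime this power depends on $k_2$.

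The earlier proofs bound the absolute value of the covariances by means of the transition density, and so cannot use cancellations in the kernel. We instead bound the variance by a norm dual to the kinetic Sobolev norm of Albritton, Armstrong, Mourrat and Novack \cite{AAMN}, following the Poisson equation method for additive functionals \cite{KLO}. We then modify the kernel so that its high frequencies in $x$ form a derivative along the free flow $(x+ty,y)$. This costs little in bias and reduces the variance. The construction rests on the commutator between transport and mollification in $y$, which Bouchut \cite{Bou} used to transfer regularity from $y$ to $x$; see also \cite{Nie}. For the lower bounds we use the device of \cite{DGY}: perturb the density, then solve for the damping. For $d=2$ the perturbations must involve many scales.

Section \ref{S:model} presents the model and a uniform mixing inequality. Section \ref{S:est} defines the estimator and gives the upper bounds. The variance is studied in Section \ref{S:var}, and the lower bound is proved in Section \ref{S:low}. The Appendix contains the proofs of the mixing inequality and of a regularity lemma.

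\section{Hamiltonian system and uniform mixing}\label{S:model}

Let $B$ be a Brownian motion in $\R^d$ and consider
\begin{equation}\label{E:sde}
\dd X_t=Y_t\dd t,\qquad \dd Y_t=\sigma(Z_t)\dd B_t+b(Z_t)\dd t,\qquad b(x,y)=-\beta(x,y)y-\nabla V(x).
\end{equation}
We use the assumptions of \cite{DGY}, in the $d$-dimensional form given in \cite{DS}.

\smallskip\noindent
Assumption \HReg: the matrix $\sigma$ is $\mathcal C^\infty$, symmetric, bounded and uniformly positive definite. The matrix $\beta$ is $\mathcal C^1$ and bounded, and its symmetric part is uniformly positive definite for large $|x|$. The potential $V$ is $\mathcal C^2$ and bounded below.

\smallskip\noindent
Assumption \HErg: $x\cdot\nabla V(x)/|x|\to+\infty$ as $|x|\to\infty$.

\smallskip
Under these assumptions \eqref{E:sde} has a unique non-explosive weak solution, with semigroup $(P_t)$, and a unique stationary law, with density $\pi$. Moreover
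\begin{equation}\label{E:mix}
\int\|P_t(z,\cdot)-\pi\|_{TV}\,\pi(z)\dd z\le Ce^{-ct},\qquad t\ge0,
\end{equation}
and for each bounded set $D$ there are constants such that
\begin{equation}\label{E:short}
P_t(z,E)\le Ct^{-2d}|E|+Ce^{-c/t},\qquad z\in D,\ E\subset D,\ 0<t\le1.
\end{equation}
These facts come from \cite{Wu} and \cite[Corollary 2.12]{CLP}, and are collected in \cite[Section 2]{DS}. The observed process is always stationary. We write
\[
\A=y\cdot\nabla_x,\qquad \Gamma=\sigma^2/2,\qquad \Lc=\A+\Gamma:\nabla_y^2+b\cdot\nabla_y .
\]
Fix $z_0=(x_0,y_0)$ and let $U$ be the product of the open unit balls centred at $x_0$ and $y_0$.

\begin{defi}
For $k_1,k_2,R>0$, the class $\mathcal H^{k_1,k_2}(R)$ consists of the functions $f$ such that, on $U$,
\[
\|f\|_{k_1,k_2}:=\max\Big(\sup_y\|f(\cdot,y)\|_{\mathcal C^{k_1}},\ \sup_x\|f(x,\cdot)\|_{\mathcal C^{k_2}}\Big)\le R .
\]
The norm $\mathcal C^k$ controls the derivatives of order at most $\lfloor k\rfloor$ and, if $k$ is not an integer, the H\"older seminorm of order $k-\lfloor k\rfloor$ of the highest ones.
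\end{defi}

As in \cite{DGY}, the minimax risk is taken over the damping, with a fixed potential and a constant noise. Rescaling $z$, we normalise the noise to $\sqrt2 I$.

\begin{defi}
Let $\sigma=\sqrt2I$, let $V$ be $\mathcal C^2$ and satisfy \HErg, and let $0<\underline\beta<\overline\beta$. The class $\Sigma$ consists of the $\mathcal C^1$ matrix functions $\beta$ such that $|\beta(z)|\le\overline\beta$ and $u\cdot\beta(z)u\ge\underline\beta|u|^2$ for all $z,u$, and whose stationary density $\pi_\beta$ belongs to $\mathcal H^{k_1,k_2}(R)$.
\end{defi}

We write $\lesssim$ for an inequality up to a constant that does not depend on $T$, on the bandwidths, or on $\beta\in\Sigma$. The norms $\|\cdot\|_1$ and $\|\cdot\|_2$ refer to Lebesgue measure.

\begin{prop}\label{P:mix}
Assume \HReg, \HErg{} and $\pi\le R$ on $U$. For every bounded measurable $g$ supported in $U$,
\[
\Var\Big(\int_0^Tg(Z_t)\dd t\Big)\le CT\|g\|_2^2 .
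\]
The constant $C$ can be chosen uniformly over $\beta\in\Sigma$.
\end{prop}

The proof is in the Appendix.

\section{Estimator and upper bounds}\label{S:est}

Set $\gamma=1$ if $y_0=0$ and $\gamma=0$ otherwise. For $p,q>0$ define
\begin{equation}\label{E:m}
m=\begin{cases}
(1+\gamma)\min\{p/(2+\gamma),\,q\},& d=1,\\
dp+(d-2)q,& d\ge2,\ p\le(2+\gamma)q,\\
(d-1)p+(d+\gamma)q,& d\ge2,\ (2+\gamma)q\le p\le3q,\\
(d-2)p+(d+3+\gamma)q,& d\ge2,\ p\ge3q.
\end{cases}
\end{equation}
For $d\ge2$, $m$ is the smallest of the last three expressions. Define also
\[
\ell=\begin{cases}1,& d=2,\ p<(2+\gamma)q,\\ 1+3q,& d=2,\ p>3q,\\ 0,&\text{otherwise,}\end{cases}
\qquad\quad
\rho_T(p,q)=\Big(\frac{(\log T)^\ell}{T}\Big)^{\frac1{2+m}} .
\]
The estimator $\hat\pi_T$ is defined in \eqref{E:est} below. It depends only on $z_0$, $p$ and $q$.

\begin{theo}\label{T:gen}
Assume \HReg, \HErg{} and $\pi\in\mathcal H^{k_1,k_2}(R)$. With $(p,q)=(1/k_1,1/k_2)$, for $T$ large,
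\[
E\big[(\hat\pi_T-\pi(z_0))^2\big]\le C\rho_T(p,q)^2 .
\]
\end{theo}

On $\Sigma$ the dynamics forces some regularity on $\pi$, whatever $k_1$ and $k_2$ are. The relevant indices are
\begin{equation}\label{E:eff}
q_*=\min\Big\{\frac1{k_2},\frac1{1+\gamma}\Big\},\qquad p_*=\min\Big\{\frac1{k_1},\,1+(2-\gamma)q_*\Big\}.
\end{equation}

\begin{theo}\label{T:unif}
Let $k_1,k_2>0$. With $(p,q)=(p_*,q_*)$, for $T$ large,
\[
\sup_{\beta\in\Sigma}E_\beta\big[(\hat\pi_T-\pi_\beta(z_0))^2\big]\le C\rho_T(p_*,q_*)^2 .
\]
\end{theo}

Theorem \ref{T:lower} below gives the matching lower bound.

\begin{rem}
For $d=1$ we have $m=m_0$ in Theorem \ref{T:gen} and $m=\min(m_0,1)$ in Theorem \ref{T:unif}. For $d\ge2$, the variance bounds of \cite[Section 3.1]{DS} correspond to the second and third lines of \eqref{E:m}. When $p>3q$, the last line is smaller than the third by $p-3q$. For example, if $d=3$, $y_0\ne0$ and $(k_1,k_2)=(2,12)$, those bounds give the risk $T^{-8/13}$, while the minimax risk is of order $T^{-2/3}$.
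\end{rem}

\subsection{Construction of the kernel}
Fix a smooth radial function $\chi$ with $0\le\chi\le1$, equal to $1$ on the unit ball and to $0$ outside the ball of radius $2$. Fourier transforms are centred at $z_0$:
\[
\widehat K(\xi,\eta)=\int K(x,y)e^{-i\xi\cdot(x-x_0)-i\eta\cdot(y-y_0)}\dd x\dd y .
\]
With $\tau=y_0\cdot\xi$, the operator $\A$ becomes $i\tau-\xi\cdot\nabla_\eta$. For $n\in\mathcal C_c^\infty(\R^d)$ and $S>0$,
\begin{equation}\label{E:flow}
(i\tau-\xi\cdot\nabla_\eta)\int_0^Se^{-is\tau}n(\eta+s\xi)\dd s=n(\eta)-e^{-iS\tau}n(\eta+S\xi).
\end{equation}
Let $K_{a,h}$ be the product kernel defined by $\widehat K_{a,h}=\chi(a\xi)\chi(h\eta)$. Put
\[
\rho=\rho_T(p,q),\qquad L=\log(1/\rho),\qquad h_1=\rho^p,\qquad h_2=\rho^q ,
\]
so that $\rho^{-m}L^\ell/T\asymp\rho^2$.

If $p\le3q$, we take $K^\star=K_{h_1,h_2}$. If $p>3q$, let $N=\lceil\log_2(h_2^3/h_1)\rceil\asymp L$ and $a_j=2^{-j}h_2^3$. For $1\le j\le N$ set
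\[
\psi_j(\xi)=\chi(a_j\xi)-\chi(a_{j-1}\xi),\qquad r_j=\frac{\varepsilon_jh_2}8,\qquad
\varepsilon_j=\begin{cases}2^{-j/6},&d=1,\\ N^{-q},&d=2,\\ 2^{-(N-j)/6},&d\ge3.\end{cases}
\]
In all three cases $\sum_jr_j^{1/q}\lesssim\rho$. Define real Schwartz functions $w_j$ and the kernel $K^\star$ by
\begin{equation}\label{E:wj}
\begin{gathered}
\widehat w_j=\psi_j(\xi)\chi(r_j\eta)\int_0^\infty e^{-is\tau}\chi\big(h_2(\eta+s\xi)\big)\dd s,\\
K^\star=K_{a_0,h_2}+\sum_{j=1}^N\A w_j .
\end{gathered}
\end{equation}
Finally, let $\omega(x,y)=\omega_1(x)\omega_2(y)$ belong to $\mathcal C_c^\infty(U)$ and equal $1$ near $z_0$. The estimator is
\begin{equation}\label{E:est}
\hat\pi_T=\frac1T\int_0^T(\omega K^\star)(Z_t)\dd t .
\end{equation}

\subsection{Bias and variance}
Let $\Hs=L^2_xH^1_y$, with norm $\|w\|_\Hs^2=\|w\|_2^2+\|\nabla_yw\|_2^2$, and let $\Hs^*=L^2_xH^{-1}_y$. Set
\[
\N(K)=\inf\big\{\|w\|_{\Hs}+\|G\|_{\Hs^*}:\ K=\A w+G\text{ as distributions}\big\}.
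\]
The next two propositions are proved in Section \ref{S:var}.

\begin{prop}\label{P:var}
Under the assumptions of Proposition \ref{P:mix}, for every Schwartz function $K$ and every $T\ge1$,
\[
\Var\Big(\frac1T\int_0^T(\omega K)(Z_t)\dd t\Big)\le\frac CT\,\N(K)^2 ,
\]
with $C$ uniform over $\beta\in\Sigma$.
\end{prop}

\begin{prop}\label{P:norm}
For all $p,q>0$, we have $\N(K^\star)^2\lesssim\rho^{-m}L^\ell$.
\end{prop}

Put $f=\omega\pi$, and let $\Pi^x_a$ and $\Pi^y_h$ be the Fourier multipliers $\chi(a\xi)$ and $\chi(h\eta)$. Their kernels have integral $1$ and all other moments zero. By Taylor's formula, for $a,h\le1$,
\begin{equation}\label{E:taylor}
\|f-\Pi_a^xf\|_\infty\lesssim a^{k_1},\qquad\|f-\Pi_h^yf\|_\infty\lesssim h^{k_2}.
\end{equation}
The following improvement is proved in the Appendix.

\begin{lem}\label{L:reg}
Uniformly over $\beta\in\Sigma$ and $a,h\in(0,1]$,
\[
|(f-\Pi^x_af)(z_0)|\lesssim a^{1/p_*},\qquad\sup_x|(f-\Pi^y_hf)(x,y_0)|\lesssim h^{1/q_*}.
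\]
\end{lem}

\begin{proof}[Proof of Theorems \ref{T:gen} and \ref{T:unif}]
By Propositions \ref{P:var} and \ref{P:norm}, the variance is $O(\rho^2)$. Since $E\hat\pi_T=\langle K^\star,f\rangle$, it remains to show that $|\langle K^\star,f\rangle-f(z_0)|\lesssim\rho$.

For $a\le h_1$, \eqref{E:taylor} or Lemma \ref{L:reg} gives
\begin{equation}\label{E:bias}
|f(z_0)-\langle K_{a,h_2},f\rangle|=\big|(f-\Pi^x_af)(z_0)+\Pi^x_a(f-\Pi^y_{h_2}f)(z_0)\big|\lesssim\rho .
\end{equation}
This settles the case $p\le3q$.

Let $p>3q$. Then $q=1/k_2$ in both theorems, because $q_*=1/(1+\gamma)$ implies $p_*\le3q_*$. We have $\chi(r_j\eta)=1$ on the support of $\chi(h_2\eta)$. Hence \eqref{E:flow} gives $K^\star=K_{a_N,h_2}-\sum_jE_j$, where
\[
\widehat E_j=\int_0^\infty e^{-is\tau}\,\psi_j(\xi)\xi\cdot r_j(\nabla\chi)(r_j\eta)\ \chi\big(h_2(\eta+s\xi)\big)\dd s .
\]
On the support of the integrand, $|\xi|\ge1/(2a_j)$ and $s|\xi|\le2/r_j+2/h_2\le3/r_j$, so $s\le6a_j/r_j$. The three factors $\psi_j(\xi)\xi$, $r_j(\nabla\chi)(r_j\eta)$ and $\chi(h_2(\eta+s\xi))$ are Fourier transforms of measures with total variations $O(1/a_j)$, $O(r_j)$ and $O(1)$. Therefore $\|E_j\|_1\lesssim1$.

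As $\widehat E_j$ is supported in $|\eta|\ge1/r_j$, \eqref{E:taylor} gives
\[
|\langle E_j,f\rangle|=|\langle E_j,f-\Pi^y_{2r_j}f\rangle|\lesssim r_j^{1/q}.
\]
The sum over $j$ is $O(\rho)$, and \eqref{E:bias} with $a=a_N$ concludes the proof.
\end{proof}

\section{Variance of the estimator}\label{S:var}

\subsection{Proof of Proposition \ref{P:var}}
If $K=\A w+G$, then $\omega K=\A(\omega w)+\omega G-(\A\omega)w$. Hence $\N(\omega K)\lesssim\N(K)$. We now write $K$ for $\omega K$, and fix a decomposition $K=\A w+G$.

\underline{First step:} a resolvent equation. Consider
\begin{equation}\label{E:res}
u-\A u-\dv(\Gamma\nabla_yu)=K .
\end{equation}
With $u=u'-w$, this is the same equation for $u'$ with right-hand side $G'=G+w-\dv(\Gamma\nabla_yw)\in\Hs^*$. The bilinear form
\[
\mathcal E(u',\varphi)=\int\big(u'\varphi+u'\A\varphi+\Gamma\nabla_yu'\cdot\nabla_y\varphi\big)
\]
on $\Hs\times\mathcal C_c^\infty$ is continuous in $u'$. Since $\A$ is antisymmetric, $\mathcal E(\varphi,\varphi)\gtrsim\|\varphi\|_\Hs^2$. Lions' version of the Lax--Milgram theorem \cite[Chapter III]{Lio} gives $u'\in\Hs$ with $\mathcal E(u',\cdot)=G'$ and $\|u'\|_\Hs\lesssim\|G'\|_{\Hs^*}$. So \eqref{E:res} has a solution with
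\[
\|u\|_\Hs\lesssim\|w\|_\Hs+\|G\|_{\Hs^*}.
\]
The operator satisfies H\"ormander's bracket condition and $K$ is smooth, so $u$ is smooth \cite{Hor}.

\underline{Second step:} It\^o's formula. Let $\bar\omega\in\mathcal C_c^\infty(U)$ equal $1$ on the support of $\omega$. By \eqref{E:res}, $\Lc(\bar\omega u)=-K+g$, where
\[
g=(\bar\omega+\Lc\bar\omega)u+\big(\bar\omega(b-\dv\Gamma)+2\Gamma\nabla_y\bar\omega\big)\cdot\nabla_yu .
\]
The function $g$ is bounded and supported in $U$, and $\|g\|_2\lesssim\|u\|_\Hs$. We have
\begin{multline*}
\int_0^TK(Z_t)\dd t=\int_0^Tg(Z_t)\dd t+(\bar\omega u)(Z_0)-(\bar\omega u)(Z_T)\\
+\int_0^T\nabla_y(\bar\omega u)(Z_t)\cdot\sigma(Z_t)\dd B_t .
\end{multline*}
Each term on the right has variance $O(T\|u\|_\Hs^2)$: the first by Proposition \ref{P:mix}, the others by stationarity and the bound $\pi\le R$. \qed

\subsection{Proof of Proposition \ref{P:norm}}
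By Plancherel's theorem, the squared norms in $\Hs$ and $\Hs^*$ are, up to a constant, the integrals of $(1+|\eta|^2)|\widehat w|^2$ and $(1+|\eta|^2)^{-1}|\widehat G|^2$.

\underline{First step:} the product kernel. Let $h^3\le a\le1$ and $a'=\max(a,h^{2+\gamma})$. We claim that
\begin{equation}\label{E:prod}
\N(K_{a,h})^2\lesssim\begin{cases}(a')^{-(1+\gamma)/(2+\gamma)},&d=1,\\ (aa')^{-1}\big(1+\log(a'/h^{2+\gamma})\big),&d=2,\\ a^{1-d}(a')^{-1}h^{2-d},&d\ge3.\end{cases}
\end{equation}
For each $\xi$ with $|\xi|\le2/a$ we decompose $\chi(h\eta)=(i\tau-\xi\cdot\nabla_\eta)\widehat w+\widehat G$. We call \emph{cost} the sum of the two weighted integrals in $\eta$. Let
\[
\lambda=\max(1,|\tau|^{1/2},|\xi|^{1/3}),\qquad\mu=\min(\lambda,1/h),
\]
and note that $|\xi|\le2\mu^3$.

The difference $\chi(h\eta)-\chi(\eta/\mu)$ is put in $\widehat G$. It vanishes if $h\lambda\ge1$, and otherwise costs $O(\int_\lambda^{2/h}r^{d-3}\dd r)$. The function $n(\eta)=\chi(\eta/\mu)$ costs $O(\mu^{d+2}\lambda^{-4})$, as the following three cases show.
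\begin{itemize}
\item If $\lambda=1$, put $n$ in $\widehat G$.
\item If $\lambda=|\tau|^{1/2}>1$, take $\widehat w=n/(i\tau)$ and $\widehat G=\xi\cdot\nabla n/(i\tau)$. The latter is supported in $|\eta|\asymp\mu$. The cost is $O(\tau^{-2}(\mu^{d+2}+|\xi|^2\mu^{d-4}))$.
\item If $\lambda=|\xi|^{1/3}>1$, then $\mu\asymp\lambda$. Use \eqref{E:flow} with $S=4\mu/|\xi|\asymp\lambda^{-2}$. Then $|\widehat w|\le S$, with support in $|\eta|\le6\mu$, and $|\widehat G|\le1$, with support in $2\mu\le|\eta|\le6\mu$.
\end{itemize}
The total cost is therefore $O(h^{-d-2}\lambda^{-4})$ if $h\lambda\ge1$. If $h\lambda<1$, it is $O(\lambda^{-1})$, $O(\log(2/(h\lambda)))$ or $O(h^{2-d})$, for $d=1$, $d=2$ or $d\ge3$ respectively. Up to constants, this bound decreases with $\lambda$.

If $y_0=0$, use $\lambda\ge|\xi|^{1/3}$ and integrate over $|\xi|\le2/a$ to get \eqref{E:prod}. If $y_0\ne0$, use $\lambda\gtrsim|\xi_1|^{1/2}$, where $\xi_1$ is the component along $y_0$. The other components give a factor $a^{1-d}$, and the range $|\xi_1|\le h^{-2}$ gives \eqref{E:prod}. The range $|\xi_1|>h^{-2}$ occurs only if $a<2h^2$. It contributes $O(a^{1-d}h^{-d})$, which is of the same order.

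For $p\le3q$, the bound \eqref{E:prod} with $(a,h)=(h_1,h_2)$ is the proposition. For $p>3q$, it gives $\N(K_{a_0,h_2})^2\lesssim h_2^{-1-\gamma}$ if $d=1$, and $\N(K_{a_0,h_2})^2\lesssim h_2^{-(4d-3+\gamma)}$ if $d\ge2$. Both bounds are at most $\rho^{-m}$.

\underline{Second step:} the terms $w_j$. The integral in \eqref{E:wj} is $O(1/(h_2|\xi|))$ because of the length of its support. It is $O(1/|\tau|)$ by one integration by parts. For fixed $\xi$, $\widehat w_j$ is supported in the part of the ball $|\eta|\le2/r_j$ lying within distance $2/h_2$ of the line $\R\xi$. This set has measure $O(h_2^{1-d}/r_j)$. Hence
\[
\|w_j\|_\Hs^2\lesssim r_j^{-3}h_2^{1-d}\int_{|\xi|\asymp1/a_j}\frac{\dd\xi}{(h_2|\xi|+|\tau|)^2}\lesssim\varepsilon_j^{-3}h_2^{-d-3-\gamma}a_j^{2-d}.
\]
Here the integral is $O(h_2^{-2}a_j^{2-d})$ if $y_0=0$. If $y_0\ne0$, integrating first in $\xi_1$ shows that it is $O(h_2^{-1}a_j^{2-d})$.

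The supports of the $\psi_j$ have bounded overlap, so
\[
\N\Big(\sum_j\A w_j\Big)^2\lesssim\sum_j\|w_j\|_\Hs^2\lesssim
\begin{cases}h_2^{-1-\gamma},&d=1,\\ N^{1+3q}h_2^{-5-\gamma},&d=2,\\ h_1^{2-d}h_2^{-d-3-\gamma},&d\ge3.\end{cases}
\]
In each case this is $O(\rho^{-m}L^\ell)$. \qed

\section{Minimax lower bound}\label{S:low}

For a constant damping $\beta_0I$, the stationary density $\pi_0$ is proportional to $\exp(-\beta_0(|y|^2/2+V(x)))$. We assume that $\Sigma$ contains such a damping with some room to spare.

\begin{theo}\label{T:lower}
Let $d\ge1$, $z_0\in\R^{2d}$ and $k_1,k_2>0$. Assume that $V$ is $\mathcal C^\infty$ and that $\|\pi_0\|_{k_1,k_2}<R$ for some $\beta_0\in(\underline\beta,\overline\beta)$. Then, for $T$ large,
\[
\inf_{\tilde\pi_T}\sup_{\beta\in\Sigma}E_\beta\big[(\tilde\pi_T-\pi_\beta(z_0))^2\big]\ge c\,\rho_T(p_*,q_*)^2,
\]
where $c>0$ and the infimum is over all measurable functions of $(Z_t)_{t\in[0,T]}$. With Theorem \ref{T:unif}, the minimax risk is therefore of exact order $\rho_T(p_*,q_*)^2$.
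\end{theo}

\begin{rem}
The H\"older bounds proved below hold on all of $\R^{2d}$. The result is thus unchanged if the regularity of $\pi_\beta$ and $\pi_0$ is required globally, as in \cite{DGY}.
\end{rem}

In this section $(p,q)=(p_*,q_*)$, and $\rho,L,h_1,h_2$ are as in Section \ref{S:est}. We translate the position so that $x_0=0$. By \eqref{E:eff},
\begin{equation}\label{E:constr}
h_1^{k_1}\ge\rho,\qquad h_2^{k_2}\ge\rho,\qquad h_2^{1+\gamma}\ge\rho,\qquad h_1h_2^{\gamma-2}\ge\rho .
\end{equation}

\subsection{From a perturbation of the density to a damping}

\begin{lem}\label{L:two}
Theorem \ref{T:lower} holds if, for all small $\rho$, there are a smooth function $\delta$ and a smooth $\R^d$-valued field $J$, supported in a fixed compact set, such that:
\begin{itemize}
\item[(A)] $\A\delta-\Delta_y\delta-\dv\big((\beta_0y+\nabla V)\delta\big)=\dv J$;
\item[(B)] $\delta(z_0)\ge\rho$, $\ \|\delta\|_\infty\lesssim\rho$, $\ \int\delta=o(\rho)$ and $\|\delta\|_{k_1,k_2}\lesssim1$;
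\item[(C)] $|J(x,y)|\lesssim|y|$;
\item[(D)] $\|J\|_2^2\lesssim\rho^{2+m}L^{-\ell}$.
\end{itemize}
\end{lem}

\begin{proof}
By (C) we can write $J=My$, with a matrix $M\in\mathcal C_c^\infty$ satisfying $|M|\lesssim1$. Indeed, take $\int_0^1\nabla_yJ(x,sy)\dd s$ close enough to $y=0$ and $Jy^\top/|y|^2$ elsewhere, and use a partition of unity. For a small fixed $\varepsilon>0$ put
\[
\pi_1=\frac{\pi_0+\varepsilon\delta}{1+\varepsilon\int\delta},\qquad\beta_1=\beta_0I+\frac{\varepsilon M}{\pi_0+\varepsilon\delta}.
\]
By (A), $\pi_1$ solves the stationary Fokker--Planck equation for the damping $\beta_1$. The martingale problem is well posed, so $\pi_1=\pi_{\beta_1}$ by Echeverr\'ia's theorem \cite[Theorem 4.9.17]{EK}. By (B), $\beta_1\in\Sigma$ for $\varepsilon$ small and $T$ large, and $\pi_1(z_0)-\pi_0(z_0)\ge\varepsilon\rho/2$.

By Girsanov's theorem, the Kullback--Leibler divergence between the two stationary laws on $[0,T]$ is
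\[
\int\pi_1\log\frac{\pi_1}{\pi_0}+\frac T4\int|(\beta_1-\beta_0I)y|^2\pi_1\lesssim\rho^2+T\|J\|_2^2\lesssim1 .
\]
The two-point bound \cite[Theorem 2.2]{Tsy} concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T:lower} unless $d=2$ and $p>3q$}
Write $v=y-y_0$, and choose coordinates in which $y_0$ lies on the first axis. Let $\theta$ be a smooth radial function, equal to $1$ for $|v|\le1/2$ and to $0$ for $|v|\ge1$, such that $\int_0^\infty\theta(s)s^{d+n-1}\dd s=0$ for $n=0,1,2$. The functions
\[
\theta_n(s)=s^{-d-n}\int_0^s\theta(t)t^{d+n-1}\dd t,\qquad n=0,1,2,
\]
are constant near $0$ and vanish for $s\ge1$. For a homogeneous polynomial $P$ of degree $n\le2$,
\begin{equation}\label{E:rad}
P(v)\theta(v/h)=\dv\big(vP(v)\theta_n(v/h)\big).
\end{equation}
For small $h$ and $a\le t$, set $\Phi(x)=\chi(x_1/t,x_2/a,\dots,x_d/a)$ and
\[
\delta^h=\Phi(x)\,\theta(v/h)\,\big(1-\gamma\,v\cdot\nabla V(x)\big).
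\]
Then $\delta^h(z_0)=1$ and $\|\delta^h\|_{k_1,k_2}\lesssim a^{-k_1}+h^{-k_2}$.

The function $\A\delta^h$ is $\theta(v/h)$ times a polynomial in $v$ of degree at most $2$. Its constant coefficient is $O(|y_0|/t)$, and the others are $O(1/a)$. By \eqref{E:rad}, $\A\delta^h=\dv S^h$ with $|S^h|\lesssim|v|(|y_0|/t+h/a)$. So (A) holds for $\delta^h$ with
\[
J^h=S^h-\nabla_y\delta^h-(\beta_0y+\nabla V)\delta^h=J^h_1+J^h_2 ,
\]
where $J^h_1$ is the term in which the derivative falls on $\theta$. Both parts vanish for $|v|>h$, and
\begin{equation}\label{E:J12}
|J_1^h|\lesssim h^{-1}1_{\{h/2\le|v|\le h\}},\qquad|J_2^h|\lesssim|v|(|y_0|/t+h/a)+|y| .
\end{equation}
For $y_0=0$, the last bound uses the factor $1-v\cdot\nabla V$, whose gradient cancels the term $\nabla V\,\delta^h$ at $y=0$. With $\Theta=1/h+|y_0|h/t+h^2/a$, we obtain
\begin{equation}\label{E:Jh}
|J^h|\lesssim|y|\,h^{-\gamma}\Theta,\qquad\|J^h\|_2^2\lesssim t\,a^{d-1}h^d\,\Theta^2 .
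\end{equation}
In the three cases below, (B) and (C) follow from these bounds and \eqref{E:constr}. We check (D).

\underline{Case 1, $d=1$.} Take $h=\max(h_2,h_1^{1/(2+\gamma)})$, $a=t=h^{2+\gamma}$ and $(\delta,J)=\rho(\delta^h,J^h)$. Then $\Theta\asymp1/h$ and $\|J\|_2^2\lesssim\rho^2h^{1+\gamma}=\rho^{2+m}$.

\underline{Case 2, $d\ge2$ and $\ell=0$.} Take $a=h_1$, $h=h_2$ and $(\delta,J)=\rho(\delta^h,J^h)$. Let $t=a$ if $y_0=0$, and $t=\max(a,\min(h^2,a/h))$ otherwise. Then $\Theta\asymp\max(1/h,h^2/a)$. In the three ranges of \eqref{E:m}, the quantity $ta^{d-1}h^d\Theta^2$ is of order $a^dh^{d-2}$, $a^{d-1}h^{d+\gamma}$ and $a^{d-2}h^{d+3+\gamma}$ respectively. Each of these equals $\rho^m$.

\underline{Case 3, $d=2$ and $p<(2+\gamma)q$.} Take $a=t=h_1$. Let $h$ run over the numbers $2^nh_2$, $n\ge0$, that are at most $a^{1/(2+\gamma)}$. There are $N\asymp L$ of them, and $\Theta\asymp1/h$ for each. Put
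\[
(\delta,J)=\frac\rho N\sum_h(\delta^h,J^h).
\]
By \eqref{E:J12}, the fields $J_1^h$ have essentially disjoint supports and $\|J_1^h\|_2\lesssim a$. Also $\|J_2^h\|_2\lesssim h^{2+\gamma}+ah$, whose sum over $h$ is $O(a)$. Hence $\|J\|_2^2\lesssim\rho^2a^2/N\asymp\rho^{2+m}L^{-1}$. \qed

\subsection{Proof of Theorem \ref{T:lower} for $d=2$ and $p>3q$}
Here $q=1/k_2<1/(1+\gamma)$, $m=(5+\gamma)q$ and $\ell=1+3q$. The perturbation is built from the angular momentum $x\wedge y=x_1y_2-x_2y_1$, which the free flow preserves.

\subsubsection*{Construction of the perturbation}
Fix $\nu>0$ such that $(3+2\nu)q\le p$ and $(1+\gamma+2\nu)q<1$. Set
\[
h=h_2,\qquad r=hL^{-q},\qquad\varpi=|y_0|+h,\qquad u_+=h^{3+\nu},\qquad u_-=h^{3+2\nu}.
\]
Then $\varpi\asymp h^\gamma$, $r^{k_2}=\rho/L$ and $u_-\ge h_1$. In this notation, (D) reads
\begin{equation}\label{E:goal}
\|J\|_2^2\lesssim\rho^2L^{-1}r^3h^2\varpi\asymp\rho^2h^{5+\gamma}L^{-1-3q}.
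\end{equation}

Let $F$ be smooth and non-increasing, equal to $L$ on $(-\infty,\log u_-]$ and to $0$ on $[\log u_+,\infty)$. Since $\log(u_+/u_-)\asymp L$, we can choose it so that each derivative is bounded uniformly in $\rho$. The even function $\Lambda(u)=F(\log|u|)$ satisfies
\[
|\Lambda^{(n)}(u)|\lesssim(|u|+u_-)^{-n}\quad(n\ge1),\qquad\int\Lambda\lesssim u_+ .
\]
Let $\vartheta\ge0$ be smooth and radial, supported in the unit disc, with integral $1$, and let $\vartheta_r=r^{-2}\vartheta(\cdot/r)$. With $*$ denoting convolution in $y$, define
\begin{gather*}
G(x,y)=\Lambda\Big(\frac{x\wedge y}\varpi\Big),\qquad\kappa(y)=\chi\Big(\frac{y-y_0}h\Big)+\chi\Big(\frac{y+y_0}h\Big),\\
\delta_1=\frac\rho L\,\vartheta_r*(\kappa G),\qquad\delta=\chi(x)\delta_1 .
\end{gather*}
The function $\delta_1$ is even in $y$, and it is supported where $y$ lies within $3h$ of $\pm y_0$.

\subsubsection*{Condition (B)}
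Clearly $\delta(z_0)\ge\rho$, $|\delta|\lesssim\rho$ and $\int\delta=O(\rho h^2)$. Also $|\nabla_x^n\delta|\lesssim\rho u_-^{-n}$, which gives the regularity in $x$.

For the regularity in $y$, fix $x$. By symmetry it suffices to treat the first term $\kappa_1$ of $\kappa$. The logarithm of the modulus of a linear form has BMO norm bounded by an absolute constant, and $F$ is Lipschitz. So $\|G(x,\cdot)\|_{BMO}\lesssim1$.

Let $\bar G\in[0,L]$ be the mean of $G(x,\cdot)$ on the disc of centre $y_0$ and radius $4h$. The function $(\rho/L)\bar G\,\vartheta_r*\kappa_1$ has $\mathcal C^{k_2}$ norm $O(\rho h^{-k_2})=O(1)$. For $|y-y_0|\le3h$, let $G_y$ be the mean on the disc of centre $y$ and radius $r$. Then $|G_y-\bar G|\lesssim1+\log(h/r)$. Writing $G-\bar G=(G-G_y)+(G_y-\bar G)$, we get for $n\ge1$
\[
\big|\nabla_y^n\,\vartheta_r*\big(\kappa_1(G-\bar G)\big)(y)\big|\lesssim r^{-n}+(1+\log(h/r))h^{-n}\lesssim r^{-n}.
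\]
Since $k_2>1$, interpolation between derivatives of order at least $1$ shows that this part contributes $O(1+(\rho/L)r^{-k_2})=O(1)$ to the $\mathcal C^{k_2}$ norm.

\subsubsection*{The main term of the flux}
Write $v\vartheta(v)=\nabla\tilde\vartheta(v)$, with $\tilde\vartheta$ smooth, radial and supported in the unit disc, and let $\tilde\vartheta_r=r^{-2}\tilde\vartheta(\cdot/r)$. Since $\A(\kappa G)=0$, only the commutator of $\A$ with the convolution remains:
\[
\A\delta_1=\dv S_1,\qquad S_1=\frac\rho Lr^2\,\tilde\vartheta_r*(\kappa\nabla_xG).
\]
We have $\nabla_xG=\Lambda'(x\wedge y/\varpi)\,(y_2,-y_1)/\varpi$, and $|y|\lesssim\varpi$ on the support of $\kappa$. Hence
\begin{equation}\label{E:S1sup}
|S_1|\lesssim\rho r^2/(Lu_-),\qquad|\nabla_yS_1|\lesssim\rho r/u_- .
\end{equation}

For $x\ne0$, integrate first along the direction of $x$ in the convolution. It takes the form $\int\Lambda'(u)\varphi(u)\dd u$. Here $\varphi$ is supported within distance $e=r|x|/\varpi$ of $u_0=x\wedge y/\varpi$, and satisfies $|\varphi|\lesssim1/e$ and $|\varphi'|\lesssim1/e^2$. If $|u_0|\ge2e$, the integral is $O(1/|u_0|)$. Otherwise, as $\Lambda'$ is odd, it equals $\int_0^{3e}\Lambda'(u)(\varphi(u)-\varphi(-u))\dd u=O(1/e)$. Thus
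\begin{equation}\label{E:S1}
|S_1(x,y)|\lesssim\frac\rho L\,\frac{r^2}{u_-+(r|x|+|x\wedge y|)/\varpi}.
\end{equation}

We integrate the square of this bound in polar coordinates in $x$. The angular integral is controlled by $\int_0^{2\pi}(r+|y||\sin\alpha|)^{-2}\dd\alpha\lesssim1/(r|y|)$. The integral of $1/|y|$ over the $y$-support of $S_1$ is $O(h^2/\varpi)$. Therefore
\[
\int_{|x|\le2}|S_1|^2\lesssim\frac{\rho^2r^4}{L^2}\Big(h^2+\varpi^2\,\frac{h^2}{r\varpi}\int_{u_-}^2\frac{\dd s}s\Big)\lesssim\frac{\rho^2}Lr^3h^2\varpi ,
\]
which is the order required in \eqref{E:goal}.

\subsubsection*{The remaining terms}
The function $\delta_1(x,\cdot)$ vanishes unless $|x\wedge y_0|\le\varpi u_++2h|x|$. Let $\Omega$ be the set of such $x$ with $|x|\le2$, and put
\[
\mu(x)=1_\Omega(x)\min\big(1,u_+\varpi/(r|x|)\big).
\]
The mean of $G(x,\cdot)$ on a disc of radius $r$ is $O(\min(L,u_+\varpi/(r|x|)))$. Hence $|\nabla_y^n\delta_1|\lesssim\rho r^{-n}\mu(x)$ for $|x|\le2$. If $y_0\ne0$, the set $\Omega$ meets the circle $|x|=s$ in arcs of length $O(u_++hs)$. Polar coordinates then give, whether $y_0$ vanishes or not,
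\begin{equation}\label{E:mu}
\int\mu^2\dd x\lesssim u_+^2(\varpi/h)L^{1+2q}\asymp h^{5+\gamma+2\nu}L^{1+2q}.
\end{equation}

The function $\delta_1\,y\cdot\nabla\chi(x)$ is odd in $y$, so its integral in $y$ vanishes. Integrating one coordinate at a time (the Poincar\'e lemma with compact supports), we write it as $\dv S_2$. The field $S_2$ is smooth, is supported in a fixed compact set, and satisfies
\[
|S_2|+r|\nabla_yS_2|\lesssim\rho\mu(x)1_{\{|x|\ge1\}} .
\]
Then (A) holds with
\[
\tilde J=\chi(x)S_1+S_2-\nabla_y\delta-(\beta_0y+\nabla V)\delta .
\]
We still have to make the flux vanish at $y=0$. Let $\varphi=\chi(y/r)\,\tilde J(x,0)\wedge y$ and $D=(\partial_{y_2}\varphi,-\partial_{y_1}\varphi)$. This field has zero divergence in $y$, equals $\tilde J(x,0)$ at $y=0$, is supported in $|y|\le2r$, and satisfies $|D|+r|\nabla_yD|\lesssim|\tilde J(x,0)|$. We take $J=\tilde J-D$, for which (A) still holds.

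\subsubsection*{Condition (D)}
The last three terms of $\tilde J$ have squared norm $O(\rho^2L^{2q}\int\mu^2)$. By \eqref{E:mu}, this is negligible in \eqref{E:goal}. Next,
\[
\|D\|_2^2\lesssim r^2\int_{|x|\le2}|S_1(x,0)|^2\dd x+\rho^2\int\mu^2 .
\]
The first term is zero if $y_0\ne0$. If $y_0=0$, it is $O(\rho^2L^{-1}r^4h^2)$ by \eqref{E:S1}. As $r\le\varpi$, \eqref{E:goal} follows.

\subsubsection*{Condition (C)}
If $y_0=0$, then $J(x,0)=0$, and \eqref{E:S1sup} and the choice of $\nu$ give
\[
|\nabla_yJ|\lesssim\rho(r/u_-+r^{-2})\lesssim\rho h^{-2-2\nu}\lesssim1 .
\]
If $y_0\ne0$, the terms containing $S_1$ or $\delta$ are supported in $|y|\ge|y_0|/2$, and are $O(\rho(r^2/u_-+1/r))=O(\rho h^{-1-2\nu})=O(1)$. The remaining part $S_2-D$ vanishes at $y=0$, and its gradient in $y$ is $O(\rho u_+/r^2)=O(1)$.

Lemma \ref{L:two} applies, and Theorem \ref{T:lower} is proved. \qed

\section{Appendix}

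\subsection{Proof of Proposition \ref{P:mix}}
For $\beta\in\Sigma$ we compare \eqref{E:sde} with the Gaussian process obtained for $b=0$. On the event that the path stays in a given ball up to time $1$, the two laws are equivalent. The drift is bounded on the ball uniformly over $\Sigma$, so the Girsanov density has uniformly bounded moments of every positive and negative order.

\underline{First step:} \eqref{E:mix} holds uniformly on $\Sigma$. Following \cite{Wu}, let $e(x)=x/\sqrt{1+|x|^2}$ and
\[
\Psi=\exp\big(\varepsilon[|y|^2/2+V(x)+\varepsilon y\cdot e(x)]\big).
\]
A direct computation gives
\[
\frac{\Lc\Psi}{\varepsilon\Psi}\le d-\underline\beta|y|^2+\varepsilon\big(|y|^2+\overline\beta|y|-e\cdot\nabla V\big)+\varepsilon(|y|+\varepsilon)^2 .
\]
For small $\varepsilon$ the right-hand side tends to $-\infty$ as $|z|\to\infty$. Hence $\Lc\Psi\le-\Psi+C$. It follows that $P_1\Psi\le e^{-1}\Psi+C$ and $\int\Psi\pi\le C$, uniformly on $\Sigma$.

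Let $z,z'$ lie in a given sublevel set of $\Psi$, which is compact, and let $E$ be a Borel set. One of $E$ and $E^c$ fills at least half of the unit ball. With probability bounded below, the Gaussian process started at $z$ or $z'$ lies in that set at time $1$ and has stayed in a fixed large ball. By the Cauchy--Schwarz inequality the same holds for \eqref{E:sde}. So $|P_1(z,E)-P_1(z',E)|\le1-\alpha$, with $\alpha>0$ uniform.

Equivalently, $P_1(z,\cdot)$ and $P_1(z',\cdot)$ have a common part of mass at least $\alpha$. The proof of Harris' theorem in \cite{HM} uses its minorisation condition only for such pairs of points, and its constants are explicit. It gives $\|P_n(z,\cdot)-\pi\|_{TV}\le Ce^{-cn}(1+\Psi(z))$ uniformly on $\Sigma$, and hence \eqref{E:mix}.

\underline{Second step:} a smoothing bound. Let $D$ be the closed $1$-neighbourhood of $U$. By the exponential martingale inequality, a path started in $D$ moves by a distance $1$ before time $t\le1$ with probability at most $Ce^{-c/t}$. We claim that, for $E\subset U$, $t\le1$ and every $z\in\R^{2d}$,
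\begin{equation}\label{E:short2}
P_t(z,E)\le C(t^{-2d}|E|)^{3/4}+Ce^{-c/t}.
\end{equation}
For $z\notin D$, use the strong Markov property at the entrance time in $D$. For $z\in D$ and a single system, use \eqref{E:short} and $P_t(z,E)\le1$. For $z\in D$ and $\beta\in\Sigma$, use H\"older's inequality and the Gaussian process, whose transition density is at most $Ct^{-2d}$.

By the Markov property, $P_1(z,E)\le\sup_{z'}P_t(z',E)$. Taking $t=\min(1,|E|^{1/(18d)})$ in \eqref{E:short2} gives $P_1(z,E)\le C|E|^{2/3}$. By Chebyshev's inequality,
\[
\|P_1g\|_\infty\le C\int_0^\infty\min\big(|U|,\|g\|_2^2/s^2\big)^{2/3}\dd s\le C\|g\|_2 .
\]

\underline{Third step:} the covariances. For $t\le1$, the covariance of $g(Z_0)$ and $g(Z_t)$ is at most $R\|g\|_2^2$ in absolute value. For $t\ge1$, put $\varphi=P_1g$. By \eqref{E:mix}, the covariance is bounded by
\[
\|g\|_{L^2(\pi)}\,\|P_{t-1}\varphi-\pi(\varphi)\|_{L^2(\pi)}\le C\|g\|_2\|\varphi\|_\infty e^{-ct/2}\le C\|g\|_2^2e^{-ct/2}.
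\]
Integrating in $t$ concludes the proof. \qed

\subsection{Proof of Lemma \ref{L:reg}}
Write $(p,q)=(p_*,q_*)$. The stationary Fokker--Planck equation gives, in the sense of distributions,
\[
\A f-\Delta_yf=\dv J+g,\qquad J=-bf-2\pi\nabla_y\omega+\nabla V(x)\,\phi(x),\qquad g=\pi\Lc\omega .
\]
Here $\phi$ may be any function of $x$ alone. We take $\phi(x)=-\gamma f(x,0)$. Both $J$ and $g$ are bounded, uniformly on $\Sigma$. Let
\[
Q_t\varphi(x,y)=E\,\varphi\Big(x-ty-\sqrt2\int_0^tB_s\dd s,\ y+\sqrt2B_t\Big)
\]
be the semigroup generated by $\Delta_y-\A$. Duhamel's formula reads
\begin{equation}\label{E:duh}
f=Q_Sf+\int_0^SQ_t(\dv J+g)\dd t .
\end{equation}

\underline{First step:} regularity in $y$. Suppose that $|J|\lesssim|y|^\alpha$ for some $\alpha\in[0,1]$. The kernel of $Q_t$ is Gaussian, and each derivative in the initial or final velocity costs a factor $t^{-1/2}$. So, for $t\le1$,
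\[
|\nabla_y^nQ_t(\dv J+g)(x,y)|\lesssim t^{-(n+1)/2}(|y|+\sqrt t)^\alpha .
\]
Let $\mathsf D_r=\Pi^y_r-\Pi^y_{2r}$, whose kernel has all moments zero. We use \eqref{E:duh} with $S=1$. We apply the last bound with $n=0$ for $t\le r^2$, and with $n=3$ and Taylor's formula for $t\ge r^2$. This gives, for $r\le1$,
\begin{equation}\label{E:LP}
\begin{aligned}
|\mathsf D_rf|+r|\nabla_y\mathsf D_rf|&\lesssim r^3+\int_0^1\min\Big(1,\frac{r^3}{t^{3/2}}\Big)(|y|+r+\sqrt t)^\alpha\frac{\dd t}{\sqrt t}\\
&\lesssim r(|y|+r)^\alpha .
\end{aligned}
\end{equation}
The hypothesis holds with $\alpha=0$. If $y_0=0$ we can improve it. In that case
\[
J=\beta yf+\nabla V(x)\big(f(x,y)-f(x,0)\big)-2\pi\nabla_y\omega ,
\]
and $\nabla_y\omega$ vanishes near $y=0$. Summing \eqref{E:LP} over dyadic $r$ gives, for $|y|\le1$,
\[
|f(x,y)-f(x,0)|\lesssim|y|+\sum_{r\le1}\min(r,|y|)(|y|+r)^\alpha .
\]
For $\alpha=0$ this is $O(|y|^{1/2})$, so the hypothesis holds with $\alpha=1/2$. For $\alpha=1/2$ it is $O(|y|)$, so the hypothesis holds with $\alpha=1$.

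In all cases, then, $|J|\lesssim|y|^\gamma$ and \eqref{E:LP} holds with $\alpha=\gamma$. Summing over dyadic $r\le h$ and combining with \eqref{E:taylor}, we obtain
\begin{equation}\label{E:yreg}
|(f-\Pi^y_hf)(x,y)|\lesssim h^{1/q}\big(1+|y-y_0|/h\big).
\end{equation}
This contains the second assertion of the lemma.

\underline{Second step:} regularity in $x$. If $p=1/k_1$, use \eqref{E:taylor}. Otherwise $p=1+(2-\gamma)q\ge3q$. By dyadic summation, it suffices to show that $|(\Pi^x_a-\Pi^x_{2a})f(z_0)|\lesssim a^{1/p}$.

Put $h=a^{q/p}$, so that $a\le h^3$, and let $M=K_{a,h}-K_{2a,h}$. By \eqref{E:yreg}, it is enough to prove that $|\langle M,f\rangle|\lesssim h^{1/q}$. We use \eqref{E:duh} with $S=8a/h\le8h^2$.

We have $\langle M,Q_t\varphi\rangle=\langle M_t,\varphi\rangle$, where $M_t$ is the convolution of $M(x+ty,y)$ with the law of $(-\sqrt2\int_0^tB_s\dd s,\sqrt2B_t)$. For $t\le S$ we have $t/a\lesssim1/h$ and $\sqrt t\lesssim h$. Hence
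\[
\int\big(1+|y-y_0|/h\big)\big(|M_t|+h|\nabla_yM_t|\big)\dd x\dd y\lesssim1 .
\]
Since $|J|\lesssim|y|^\gamma$ and $g$ is bounded, the integral term in \eqref{E:duh} contributes
\[
O(Sh^{\gamma-1})=O(ah^{\gamma-2})=O(h^{1/q}).
\]
Finally, on the support of $\widehat M_S$ we have $|\xi|\ge1/(2a)$ and $|\eta-S\xi|\le2/h$, so $|\eta|\ge2/h$. Therefore $\langle M_S,f\rangle=\langle M_S,f-\Pi^y_hf\rangle$, which is $O(h^{1/q})$ by \eqref{E:yreg}. \qed

\end{document}
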